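\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{question}{Question}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ncl}{ncl}

\begin{document}
\title{Limit groups over right-angled Artin groups and special groups}
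\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG$ be an arbitrary right-angled Artin group. It is shown that the $\BZ[t]$-completion of $\GG$ is an iterated centraliser extension, that it is fully residually $\GG$, and that its finitely generated subgroups are exactly the limit groups over $\GG$. This was previously known for coherent $\GG$. More generally, every limit group over a compact special group $H$ embeds in an iterated centraliser extension of $H$ which is fully residually $H$, although $H^{\BZ[t]}$ need not even be residually $H$. It follows that limit groups over virtually special groups are virtually special.
\end{abstract}
\maketitle

\section{Introduction}

Solutions of equations in groups tend to come in families depending on integer exponents. Lyndon \cite{Lyn} made this precise by adjoining polynomial exponents to a free group $F$, and proved that the resulting $\BZ[t]$-completion $F^{\BZ[t]}$ is fully residually $F$. Myasnikov and Remeslennikov \cite{MR2} showed that $F^{\BZ[t]}$ is an iterated centraliser extension (ICE) of $F$. Kharlampovich and Myasnikov \cite{KM98} proved the converse to Lyndon's theorem: every limit group embeds in $F^{\BZ[t]}$; see also \cite{Sel,CG}. The same picture holds over torsion-free hyperbolic and toral relatively hyperbolic groups \cite{BMR02,KM12}.

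For right-angled Artin groups (RAAGs) less is known. Diekert and Muscholl \cite{DM} showed that solvability of equations is decidable. Casals-Ruiz and Kazachkov \cite{CK11,CK15} described solution sets, and embedded every limit group over a RAAG in a graph tower, a group built from floors of several kinds, including surfaces. Casals-Ruiz, Duncan and Kazachkov \cite{CDK} then obtained the full analogue of the theorems above for \emph{coherent} RAAGs, and Fruchter \cite{Fru} deduced cyclic subgroup separability of the corresponding limit groups. Coherence enters \cite{CDK} twice. It gives the big powers property, which fails in all other RAAGs, and it makes the edge groups of graph towers abelian. As far as we know, the non-coherent case has remained open.

Our first result removes this hypothesis.

\begin{thm*}[see Theorems \ref{thm:completion} and \ref{thm:raag}]
Let $\GG$ be any RAAG. Then $\GG^{\BZ[t]}$ is an ICE of $\GG$ and is fully residually $\GG$. A finitely generated group is a limit group over $\GG$ if and only if it embeds in $\GG^{\BZ[t]}$.
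\end{thm*}

The natural next class is that of compact special groups. There the statement about completions is false: a subgroup $H$ of index two in $F_2\times F_2$ has $H^{\BZ[t]}$ not residually $H$ (Example \ref{ex:completion}). The embedding theorem survives, provided that one extends only the centralisers of block elements (Definition \ref{def:ice}).

\begin{thm*}[see Theorem \ref{thm:special}]
Let $H$ be a compact special group. A finitely generated group is a limit group over $H$ if and only if it embeds in a finite block ICE of $H$.
\end{thm*}

Both theorems hold with coefficients as well. Since a finite block ICE is virtually compact special, we obtain the following.

\begin{cor*}[see Corollary \ref{cor:vspecial}]
Limit groups over virtually special groups are virtually special. In particular they are linear over $\BZ$ and their cyclic subgroups are separable.
\end{cor*}

Question 2 of \cite{CDK} asks whether limit groups over coherent RAAGs are virtually (compact) special. The corollary answers the non-compact version positively, for all RAAGs, and extends Fruchter's theorem to all RAAGs. The compact version has a negative answer, as does Question 1 of \cite{CDK} on hierarchical hyperbolicity. This is because known obstructions for tubular groups already occur inside a coherent RAAG (Example \ref{ex:tubular}).

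We use neither graph towers nor the class $\mathcal C$ of \cite{CDK}, and we do not recover the results of \cite{CDK} for other members of that class. Sections \ref{sec:ext} and \ref{sec:completion} construct the completion. That the centraliser of a single block of a RAAG may be extended was known, see \cite{CK15}. The new point is that block decompositions persist in the extension, so that the construction can be iterated.

For the embedding theorem we show that every algebraic set is the Zariski closure of finitely many parametric families. In Section \ref{sec:vfree} we prove this over virtually free groups without $2$-torsion, for the Zariski topology of an auxiliary representation which need not be faithful. A maximal family is invariant under Dehn twists, so the shortening argument of Rips and Sela \cite{RS,Sel} (see \cite{WR} for groups with torsion) shows that finitely many families suffice. In Section \ref{sec:lift} we transfer this to special groups. The normal form of Diekert and Muscholl turns equations over a special group into equations over a free group with subgroup constraints, and we express these constraints as commutation with elements of order three. A passage in the opposite direction, from virtually free groups to free groups with constraints, is used in \cite{DG}. Sections \ref{sec:char} and \ref{sec:vspecial} draw the conclusions.

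Unlike the embedding of \cite{CK15}, ours is not effective. We also leave open the following.

\begin{question}
Does every limit group over a \emph{virtually} compact special group $H$ embed in an ICE of $H$ which is fully residually $H$?
\end{question}

\section{Preamble}

\subsection{Right-angled Artin groups}
Throughout, $\GG$ is the RAAG of a finite graph with vertex set $X$, $F=F(X)$ is the free group on $X$, and $\pi:F\to\GG$ is the natural map. For $Y\subseteq X$, let $\lk(Y)$ be the set of vertices adjacent to every vertex of $Y$. A subgroup $P=c\,\GG(Y)c^{-1}$ is \emph{parabolic} of \emph{rank} $|Y|$, and we put $P^\perp=c\,\GG(\lk Y)c^{-1}$. Intersections of parabolic subgroups are parabolic, and the normaliser of $P$ is $P\times P^\perp$. If $P\le P'$ then $P'^\perp\le P^\perp$, and if the inclusion is proper then $P$ has smaller rank than $P'$. See \cite{DKR,AM}.

The \emph{support} $\supp(g)$ is the set of generators occurring in a cyclically reduced conjugate of $g$. A non-trivial element is a \emph{block} if its support spans a connected subgraph of the complement graph. Thus conjugates of blocks are blocks. Every element is a product of commuting blocks, \emph{its blocks}, one for each component of its support. Two blocks are \emph{parallel} if they lie in a common cyclic subgroup. The following facts are standard consequences of the description of centralisers \cite{Ser}.
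\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For $n\ne0$ we have $C(g^n)=C(g)$, and the blocks of $g^n$ are the $n$-th powers of those of $g$.
\item\label{B2} Two elements commute if and only if all their blocks commute. Commuting blocks are parallel or have disjoint supports. The blocks of a product of pairwise commuting, non-parallel blocks are its factors.
\item\label{B3} If $g\in P$ and $h\in P^\perp$, the blocks of $gh$ are those of $g$ together with those of $h$.
\item\label{B4} Blocks which are both parallel and conjugate are equal.
\end{enumerate}

For $x\in X$, let $T_x$ be the Bass--Serre tree of $\GG$ as an HNN extension of $\GG(X\setminus\{x\})$ over $\GG(\lk x)$. An element $g$ moves the base vertex by $|g|_x$, the number of letters $x^{\pm1}$ in a reduced word for $g$. It is hyperbolic if and only if $x\in\supp(g)$.

\begin{lem}\label{lem:axis}
Let $u$ be a block with $x\in\supp(u)$. Let $\ell$ be its axis in $T_x$, $\|u\|$ its translation length and $P$ the pointwise stabiliser of $\ell$.
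\begin{enumerate}
\item $P$ is parabolic and $u\in P^\perp$. An element fixing $|X|\,\|u\|$ consecutive edges of $\ell$ lies in $P$.
\item If $h\notin C(u)$, then $\ell\cap h\ell$ has length less than $(|X|+1)\|u\|$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $J$ consist of $\|u\|$ consecutive edges of $\ell$, and let $P_j$ be the pointwise stabiliser of $J\cup uJ\cup\dots\cup u^jJ$. These are parabolic subgroups of rank less than $|X|$, and $P_{j+1}=P_j\cap uP_ju^{-1}$. So $P_{j+1}=P_j$ for some $j<|X|$. Comparing ranks gives $uP_ju^{-1}=P_j$, whence $P_j=P$. Now $u\in P\times P^\perp$ is a block outside $P$, so $u\in P^\perp$ by \ref{B3}.

If (2) fails, then for one of the elements $u'=hu^{\pm1}h^{-1}$ the product $u^{-1}u'$ fixes $|X|\,\|u\|$ consecutive edges of $\ell$. So $u'\in uP$. As $u'$ is a block, \ref{B3} gives $u'=u$. By \ref{B4} the sign is positive, and $h\in C(u)$.
\end{proof}

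\subsection{Special groups}
By \cite{HW}, a group $H$ is \emph{compact special} if and only if it embeds in some $\GG$ so as to act cocompactly on a convex subcomplex $\widetilde Z$ of the universal cover of the Salvetti complex. We always fix such an embedding, with $1\in\widetilde Z$; the case $H=\GG$ is included. A group is \emph{virtually special} if it has a subgroup of finite index which embeds in a RAAG.

\begin{lem}\label{lem:special}
Let $H\le\GG$ be compact special.
\begin{enumerate}
\item There is a finitely generated $U\le F$, with $\pi(U)=H$, which contains every reduced word representing an element of $H$.
\item There is $M\ge1$ such that the $M$-th power of each block of each element of $H$ lies in $H$.
\item $H$ is a retract of a subgroup of finite index in $\GG$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take the fundamental group of the $1$-skeleton of $Z=H\backslash\widetilde Z$. For (2), write $h\in H$ as a reduced product $cgc^{-1}$ with $g$ cyclically reduced, and let $g_1$ be a block of $g$. For $n\geq1$, the vertex $cg_1^n$ lies on a geodesic from $1$ to $h^n$, hence in $\widetilde Z$. So $cg_1^jc^{-1}\in H$ for some $j$ between $1$ and the number of vertices of $Z$. Part (3) is proved in \cite{Hag,HW}.
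\end{proof}

\subsection{Limit groups}
A group $L$ is \emph{discriminated by $H$}, or \emph{fully residually $H$}, if each finite subset of $L$ is mapped injectively by some homomorphism $L\to H$. If $L$ is also finitely generated, it is a \emph{limit group over $H$}. An \emph{algebraic set} over $H$ is the solution set in $H^m$ of a system of equations with coefficients in $H$. Linear groups are \emph{equationally Noetherian}: every system is equivalent to a finite subsystem \cite{BMR99}.

Fix a non-principal ultrafilter on $\BN$, and write $H^*$ and $\BZ^*$ for the ultrapowers. A limit group over $H$ embeds in $H^*$. Conversely, if $H$ is linear and $L\le H^*$ is finitely generated, then almost every coordinate defines a homomorphism $L\to H$. So $L$ is discriminated by $H$, and by retractions if $H\le L$.

Supports, blocks, the lengths $|g|_x\in\BZ^*$ and the powers $g^N$ with $N\in\BZ^*$ are defined in $\GG^*$ coordinatewise, and \ref{B1}--\ref{B4} remain true. By a diagonal argument, each countable subset of $\BZ^*$ has an upper bound divisible by every positive integer.

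\subsection{Exponential groups}
Following \cite{MR1}, a \emph{$\BZ[t]$-group} is a group with a map $(g,\alpha)\mapsto g^\alpha$, for $\alpha\in\BZ[t]$, such that
\begin{enumerate}[label=(E\arabic*)]
\item $g^1=g$, $g^0=1$ and $1^\alpha=1$;
\item\label{E2} $g^{\alpha+\beta}=g^\alpha g^\beta$ and $g^{\alpha\beta}=(g^\alpha)^\beta$;
\item\label{E3} $(hgh^{-1})^\alpha=hg^\alpha h^{-1}$;
\item\label{E4} $(gh)^\alpha=g^\alpha h^\alpha$ whenever $[g,h]=1$.
\end{enumerate}
The \emph{completion} $H^{\BZ[t]}$ is the $\BZ[t]$-group with a homomorphism from $H$ through which every homomorphism from $H$ to a $\BZ[t]$-group factors by a unique $\BZ[t]$-homomorphism.

An \emph{ICE} of $H$ is the union of a finite or countable chain, starting at $H$, in which each term $B$ is followed by $B\ast_C(C\times\BZ)$, where $C$ is the centraliser of an element of $B$.

\section{Extensions of centralisers of blocks}\label{sec:ext}

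A subgroup $B\le\GG^*$ is \emph{$M$-closed} if the $M$-th power of each block of each element of $B$ lies in $B$. Compact special groups are $M$-closed for some $M$, and $\GG$ is $1$-closed. Let $u\in B$ be a block. We say that $N\in\BZ^*$ is \emph{large} for $(B,u)$ if it is divisible by every positive integer and there is $x\in\supp(u)$ such that $N>k|b|_x$ for all $b\in B$ and $k\in\BN$.

\begin{prop}\label{prop:ext}
Let $B$ be $M$-closed, let $u\in B$ be a block and let $N$ be large for $(B,u)$. Put $s=u^N$, $C=C_B(u)$ and $B'=\la B,s\ra$. Then $B'=B\ast_C(C\times\la s\ra)$, and $B'$ is $M$-closed.
\end{prop}
\begin{proof}
We work in $T_x$, in almost every coordinate. Call a length \emph{small} if it is bounded by a finite sum of numbers $|b|_x$ with $b\in B$. Let $p$ be the vertex of the axis of $u$ nearest to the base vertex. Consider
\[
g=b_0s^{e_1}b_1\cdots s^{e_r}b_r,\qquad r\ge1,\quad e_i\ne0,\quad b_i\in B,\quad b_i\notin C\text{ for }0<i<r.
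\]
Put $a_i=b_0s^{e_1}\cdots s^{e_{i-1}}b_{i-1}$. The segment $\sigma_i=a_i[p,s^{e_i}p]$ has length at least $N\|u\|$ and lies on the axis of $u_i=a_iua_i^{-1}$. The segments $\sigma_i$ are joined to one another, and to $p$ and $gp$, by paths of small length. By Lemma \ref{lem:axis}(2), $\sigma_i\cap\sigma_{i+1}$ has small length. Hence $[p,gp]$ contains the middle half of each $\sigma_i$. In particular $g\ne1$, which proves the first statement.

Every element of $B'$ is conjugate to an element of $B$, to an element $cs^e$ with $c\in C$, or to an element $g$ as above with $b_0=1$ and $b_r\notin C$. In the first case there is nothing to prove. In the second, \ref{B2} gives $c=c_0c'$, where $c_0$ is trivial or the block of $c$ parallel to $u$. The blocks of $cs^e$ are those of $c'$, together with $c_0s^e$ if this is non-trivial. Their $M$-th powers lie in $B'$.

In the third case, apply the first paragraph to $g^3$. It shows that $g$ is hyperbolic and that its axis contains the middle half of each $\sigma_i$. Write $g=g_1k$, where $g_1$ is the block of $g$ whose support contains $x$. Let $P$ be the pointwise stabiliser of the axis of $g_1$. The element $k$ is elliptic and commutes with $g_1$, so $k\in P$ and $g$ has the same axis as $g_1$. By Lemma \ref{lem:axis}(1), $g_1\in P^\perp$, and $P$ lies in the pointwise stabiliser $P_i$ of the axis of $u_i$. Thus $u_i\in P_i^\perp\le P^\perp$. Now
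\[
b_1\cdots b_r=\bigl(u_1^{-e_1N}\cdots u_r^{-e_rN}g_1\bigr)\,k\in P^\perp\times P.
\]
By \ref{B3}, the blocks of $k$ are blocks of an element of $B$, so their $M$-th powers lie in $B$. Finally $g_1^M=g^Mk^{-M}\in B'$.
\end{proof}

\begin{defn}\label{def:ice}
Let $H\le\GG$ be compact special. A \emph{block ICE} of $H$ is the union of a chain $H=B_0<B_1<\cdots$, where $B_{i+1}=\la B_i,u_i^{N_i}\ra$ for a block $u_i\in B_i$ and an exponent $N_i$ which is large for $(B_i,u_i)$. It is \emph{finite} if the chain is finite.
\end{defn}

By Proposition \ref{prop:ext}, a block ICE is an ICE. It lies in $H^*$ and retracts onto each $B_i$. So it is discriminated by retractions onto $H$.

\begin{lem}\label{lem:power}
Let $H$ be compact special and $M$-closed, let $B$ be a finite block ICE of $H$, and let $z\in B$. There are a finite block ICE $B'\ge B$ and $N\in\BZ^*$, with $z^N\in B'$, such that for each $n\in M\BZ^*$ every homomorphism $\psi:B\to H^*$ extends to $B'$ with $\psi(z^N)=\psi(z)^n$.
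\end{lem}
\begin{proof}
Let $u_1,\dots,u_r\in B$ be the $M$-th powers of the blocks of $z$, and choose $x_j\in\supp(u_j)$. Choose $N_0$ divisible by every positive integer and greater than all the numbers $k|b|_x$, for $k\in\BN$, $b\in B$ and $x\in X$. If $i\ne j$ then $u_i$ is elliptic in $T_{x_j}$, so $|u_i^{N_0}|_{x_j}\le|u_i|_{x_j}$. Hence $N_0$ is still large for $u_j$ after $u_1^{N_0},\dots,u_{j-1}^{N_0}$ have been adjoined to $B$. Take $B'=\la B,u_1^{N_0},\dots,u_r^{N_0}\ra$ and $N=MN_0$. By Proposition \ref{prop:ext}, we may extend $\psi$ by sending $u_j^{N_0}$ to $\psi(u_j)^{n/M}$.
\end{proof}

For a block $w\in B$, the \emph{block subgroup} $Z_B(w)$ consists of $1$ and the elements of $B$ parallel to $w$. It is abelian, and its non-trivial elements all have the same centraliser.

\begin{lem}\label{lem:blocks}
In the setting of Proposition \ref{prop:ext}, suppose that $M=1$, and let $w,w'\in B$ be blocks.
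\begin{enumerate}
\item If $Z_{B'}(w)$ and $Z_{B'}(w')$ are conjugate in $B'$, then $Z_B(w)$ and $Z_B(w')$ are conjugate in $B$.
\item $Z_{B'}(u)=Z_B(u)\times\la s\ra$. If $Z_B(w)$ is not conjugate to $Z_B(u)$, then $Z_{B'}(w)=Z_B(w)$.
\item A block subgroup of $B'$ which meets every conjugate of $B$ trivially is infinite cyclic.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varrho:B'\to B$ be the retraction killing $s$. If $gwg^{-1}$ is parallel to $w'$, then $\varrho(g)w\varrho(g)^{-1}$ is a block which commutes with $w'$ and has the same support. So it is parallel to $w'$, proving (1).

Now consider the Bass--Serre tree of $B'$. We have $C_{B'}(u)=C_{B'}(s)=C\times\la s\ra$. The blocks of the elements of this group were found in the proof of Proposition \ref{prop:ext}. It follows that $Z_{B'}(u)=Z_B(u)\times\la s\ra$, and that an elliptic block is conjugate into $B$ or into $Z_{B'}(u)$. So a subgroup as in (3) is abelian and acts freely on the tree, and is therefore cyclic.

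Finally, suppose that $Z_B(w)$ is not conjugate to $Z_B(u)$, and let $z\in Z_{B'}(w)$. If $z$ were hyperbolic, $w$ would fix its axis, and so lie in a conjugate of $C$. The corresponding conjugate of $u$ would commute with $w$, hence with $z$, making $z$ elliptic. So every element of $Z_{B'}(w)$ is elliptic and, by (1), conjugate into $B$. If $z\ne1$, then $\varrho(z)$ is a conjugate of $z$ which commutes with $w$, so $\varrho(z)\in Z_B(w)$. Then $z\varrho(z)^{-1}$ is conjugate into $B$ and is killed by $\varrho$. Hence $z=\varrho(z)\in B$.
\end{proof}

\section{The $\BZ[t]$-completion of a right-angled Artin group}\label{sec:completion}

\begin{thm}\label{thm:completion}
For every RAAG $\GG$, the completion $\GG^{\BZ[t]}$ is a block ICE of $\GG$, and so is discriminated by retractions onto $\GG$. Every finite block ICE of $\GG$ embeds in $\GG^{\BZ[t]}$ by a map which is the identity on $\GG$.
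\end{thm}
\begin{proof}
Take any finite chain as in Definition \ref{def:ice}. As all the groups are countable, it can be continued so that each block of each $B_i$ is chosen as $u_j$ for infinitely many $j$. Let $B$ be the union and put $s_j=u_j^{N_j}$. It suffices to show that $B$ is a $\BZ[t]$-completion of $\GG$.

From each conjugacy class of block subgroups of $B$ choose a representative $Z$ which meets $B_i$ non-trivially with $i$ as small as possible. Then $Z\cap B_i=\la z\ra$ is cyclic, by Lemma \ref{lem:blocks}(3) if $i>0$. If $u_j$ is conjugate into $Z$, then by Lemma \ref{lem:blocks}(1) it is so in $B_j$. Conjugating $u_j$ in $B_j$ does not change $B_{j+1}$, so we may assume that $u_j\in Z$. By Lemma \ref{lem:blocks}(2), $Z$ is free abelian, with a basis consisting of $z$ and the infinitely many $s_j$ with $u_j\in Z$. Declare these $s_j$ to be $z^t,z^{t^2},\dots$, making $Z$ a free $\BZ[t]$-module on $z$.

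By \ref{B4}, the normaliser of $Z$ centralises it. So the module structure can be transported unambiguously to the conjugates of $Z$. Since $B$ is $1$-closed, the blocks $g_1,\dots,g_r$ of any $g\in B$ lie in $B$, and we define $g^\alpha=g_1^\alpha\cdots g_r^\alpha$. Axiom \ref{E3} holds by construction. By \ref{B2}, two commuting elements lie in a direct product of block subgroups, on which exponentiation is the product module structure. This gives the remaining axioms.

Let $f$ be a homomorphism from $\GG$ to a $\BZ[t]$-group. Extend it along the chain by sending $s_j=z^{t^k}$ to $f(z)^{t^k}$. This is possible because, by \ref{E3}, $f(z)^{t^k}$ commutes with the image of $C_{B_j}(u_j)=C_{B_j}(z)$. The extension preserves exponents on each $Z$ by \ref{E2}, on all blocks by \ref{E3}, and on all elements by \ref{E4}. Its values on the $s_j$ were forced, so it is unique.
\end{proof}

The theorem does not extend to compact special groups.

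\begin{expl}\label{ex:completion}
Let $H\le F(a,a')\times F(b,b')$ be the subgroup of index two consisting of the pairs whose coordinates have lengths of the same parity. We show that $H^{\BZ[t]}$ is not residually $H$. Consider the following implication.

\emph{If $y_1^2=\alpha\beta$, $y_2^2=\alpha\beta'$, and both $\alpha$ and $x$ commute with $\beta$ and $\beta'$, then $[y_1y_2^{-1},x]=1$.}

It holds in free groups: either $x=1$, or $\beta=\beta'=1$ and $y_1=y_2$, or all six elements lie in one cyclic subgroup. So it holds in every residually $H$ group. In $H^{\BZ[t]}$ its hypotheses are satisfied by
\[
y_1=(ab)^t,\quad y_2=(ab')^t,\quad \alpha=(a^2)^t,\quad \beta=(b^2)^t,\quad \beta'=(b'^2)^t,\quad x=a'a.
\]

Let the two free factors act on $\BZ$, with $a,b$ acting as $n\mapsto-n$ and $a',b'$ as $n\mapsto1-n$. Write the action of $g$ as $n\mapsto\varepsilon(g)n+\delta(g)$. Then $f(g,g'):n\mapsto\varepsilon(g)n+\delta(g)+\delta(g')$ defines a homomorphism from $H$ to the infinite dihedral group $D_\infty$. Make $D_\infty$ a $\BZ[t]$-group by setting $g^{p(t)}=g^{p(1)}$ if $g$ is conjugate to $n\mapsto-n$, and $g^{p(t)}=g^{p(0)}$ otherwise. The axioms hold because a reflection commutes only with itself and $1$. The extension of $f$ sends $y_1$ to a reflection, $y_2$ to $1$, and $x$ to a non-trivial translation. Thus $[y_1y_2^{-1},x]\ne1$.
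\end{expl}

\section{Parametric solutions over virtually free groups}\label{sec:vfree}

\begin{defn}
Let $G$ be a group. Choose words $z_1,\dots,z_k$, where $z_i$ is a word in elements of $G$ and the expressions $z_1^{t_1},\dots,z_{i-1}^{t_{i-1}}$. An $m$-tuple of words in elements of $G$ and $z_1^{t_1},\dots,z_k^{t_k}$ defines a map $\chi:\BZ^k\to G^m$, called a \emph{parametric family}.

Fix a representation $\rho:G\to\SL_d(\BZ)$ \emph{of level $3$}, meaning that it is trivial modulo $3$. Let $\overline\chi$ be the Zariski closure of $\rho\chi(\BZ^k)$ in $\SL_d(\BQ)^m$. A set $\Sigma\subseteq G^m$ is \emph{parametrisable} if there are finitely many parametric families $\chi_i$, with values in $\Sigma$, such that $\rho(\Sigma)\subseteq\bigcup_i\overline{\chi_i}$.
\end{defn}

A representation of level $3$ kills all torsion elements. Finite unions and products of parametrisable sets are parametrisable, and so are their images under word maps with coefficients. The first part of the next lemma is Skolem's method of $p$-adic interpolation.

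\begin{lem}\label{lem:closure}
\begin{enumerate}
\item $\overline\chi$ is irreducible, and it is the closure of $\rho\chi(M\BZ^k)$ for every $M\ge1$.
\item Among the closures of families with values in $\Sigma$, each is contained in a maximal one. We call these the \emph{maximal closures} of $\Sigma$.
\item Cosets of subgroups of $G$ are parametrisable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R$ be the domain of power series over $\BZ_3$ in $t_1,\dots,t_k$ whose coefficients tend to $0$. If $g\in1+3M_d(R)$, then the series $\sum_j\binom{t_i}{j}(g-1)^j$ converges in $1+3M_d(R)$, and it specialises to the corresponding power of $g$ at integer points. So the matrix entries of $\rho\chi$ lie in $R$. By Strassmann's theorem, applied to one variable at a time, an element of $R$ vanishing on $M\BZ^k$ is zero. The ideal of $\rho\chi(M\BZ^k)$ is therefore the kernel of a homomorphism to $R\otimes\BQ$ which does not depend on $M$. This proves (1), and (2) follows by considering dimensions.

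For (3), let $\overline\chi$ be a maximal closure of a subgroup $U$, with $1\in\overline\chi$. For $u\in U$, the closure of $\chi u^{t_{k+1}}$ contains $\overline\chi$, so equals it. Hence $\rho(u)\in\overline\chi$.
\end{proof}

\begin{thm}\label{thm:vfree}
Let $V$ be a finitely generated virtually free group with no element of order two, and let $\rho$ be a representation of $V$ of level $3$. Then every algebraic set over $V$ is parametrisable.
\end{thm}

We shall use the following special case of Guirardel's structure theorem. An arc is \emph{unstable} if some non-degenerate subarc has a larger pointwise stabiliser.

\begin{thm}[{\cite[Theorem 5.1]{Gui}}]\label{thm:gui}
Let a finitely generated group $G$ act minimally and non-trivially on a real tree $T$, and let $G'\le G$ fix a point. Suppose that stabilisers of tripods and of unstable arcs are finite of bounded order, and that $G$ does not split over a finite subgroup relative to $G'$. Then $T$ has a $G$-invariant covering by closed non-degenerate subtrees such that two members share at most one point, each arc is covered by finitely many members, and the action on each member $Y$ of its stabiliser is one of the following.
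\begin{itemize}
\item Simplicial.
\item Axial: $Y$ is a line, and the image in its isometry group is finitely generated with dense orbits.
\item Of Seifert type: modulo its kernel, the action is dual to an arational measured foliation on a compact $2$-orbifold.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:vfree}]
\emph{Step 1. A minimal counterexample.}
Suppose that the theorem fails. As $V$ is equationally Noetherian, there is a minimal algebraic set $\Sigma\subseteq V^m$ which is not parametrisable. Let $L$ be the quotient of $V\ast F_m$ by the words vanishing on $\Sigma$. Then $V\le L$, and $\Sigma$ is the set of retractions $L\to V$. For $1\ne g\in L$, the set $\{\phi\in\Sigma:\phi(g)=1\}$ is a proper algebraic subset, so is parametrisable. Finitely many such sets cannot cover $\Sigma$. Hence $L$ is discriminated by $V$, and its finite subgroups have bounded order.

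By Linnell's accessibility theorem \cite{Lin} (see \cite{GL} for the relative form), $L$ is the fundamental group of a finite graph of groups $\mathbb A$ with finite edge groups and the following properties. One vertex group $L_{v_0}$ contains $V$ and does not split over a finite group relative to $V$. The other vertex groups do not split over finite groups. Choose a finite generating set $S_v$ of each vertex group $L_v$. Let $V$ act properly and cocompactly on a simplicial tree $T_V$, and put
\[
\|\phi\|_v=\min_p\sum_{s\in S_v}d(p,\phi(s)p),\qquad \|\phi\|=\sum_v\|\phi\|_v,
\]
where $p$ ranges over the vertices of $T_V$.

\emph{Step 2. A shortest sequence.}
For each $R$, the set $\{\phi\in\Sigma:\|\phi\|\le R\}$ is parametrisable. Indeed, the restrictions of its elements to $L_v$ fall into finitely many conjugacy classes. Fix a representative $\psi_v$ for each $v$. A homomorphism with restrictions in these classes is obtained by mapping $L_v$ by $\psi_v$, mapping each edge $e$ of $\mathbb A$ to some $c_e\in V$, and conjugating the result by some $c\in V$. The relations of $e$ say that $c_e$ lies in a set which is empty or a coset of a centraliser. The condition $\phi|_V=\id$ says the same of $c$. Now apply Lemma \ref{lem:closure}(3).

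There are countably many maximal closures $W_1,W_2,\dots$ of $\Sigma$. The image under $\rho$ of a parametrisable subset of $\Sigma$ is covered by finitely many of them, but $\rho(\Sigma)$ is not. Choose $\phi_n\in\Sigma$ with $\|\phi_n\|$ minimal subject to
\[
\rho\phi_n\notin W_1\cup\dots\cup W_n .
\]
Then $\phi_n$ eventually leaves every parametrisable subset of $\Sigma$. So $(\phi_n)$ embeds $L$ in $V^*$, and $\|\phi_n\|\to\infty$. Fix $v$ such that $\lambda_n=\|\phi_n\|_v$ tends to infinity along the ultrafilter.

We shall find, for almost all $n$, an automorphism $\epsilon$ of $L$ which fixes $V$, preserves every $W_i$, acts by conjugation on the vertex groups other than $L_v$, and satisfies $\|\phi_n\epsilon\|_v<\lambda_n$. This will contradict the choice of $\phi_n$.

\emph{Step 3. The limit tree.}
Let $K$ be a free normal subgroup of finite index in $V$; it acts freely on $T_V$. Then $L_0=L\cap K^*$ is a torsion-free normal subgroup of finite index in $L$. Also $L$ has no element of order two.

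Rescale $T_V$ by $1/\lambda_n$, base it at a vertex realising $\|\phi_n\|_v$, and let $(\mathcal T,o)$ be the ultralimit. The group $L_v$ acts on the real tree $\mathcal T$. The function $p\mapsto\sum_{s\in S_v}d(p,sp)$ has minimum $1$, attained at $o$. So there is no fixed point, and there is a minimal subtree $T$. It contains $o$, as otherwise moving $o$ slightly towards $T$ would decrease the sum. If $v=v_0$, then every element of $V$ is elliptic, so $V$ fixes a point of $T$.

If $g\in L_v$ fixes an arc, then $\phi_n(g)$ has translation length $o(\lambda_n)$, and its axis or fixed set contains segments converging to the arc. If $g$ translates a line non-trivially, then the axes of the $\phi_n(g)$ converge to that line. The commutator of two isometries translating a sufficiently long common segment fixes a point. We deduce the following.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $g\in L_v$ and $z\in L_v\cap L_0$ fix a common arc, or act by translations on a common line, then they commute. Indeed, $\phi_n([g,z])$ lies in $K$ and fixes a point.
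\item\label{T2} If $1\ne z\in L_v\cap L_0$ fixes an arc, then its fixed set in $\mathcal T$ is a line, the limit of the axes of the $\phi_n(z)$. An element fixing an arc of this line commutes with $z$, so translates these axes, and so fixes the whole line.
\item\label{T3} No element $g$ exchanges the endpoints of an arc. Otherwise $g^2$ fixes the arc. If $g$ has finite order, it is a power of $g^2$. If not, a non-trivial power $z$ of $g^2$ lies in $L_0$, and $\phi_n(g)$ has the same axis as $\phi_n(z)$ and a smaller translation length. In both cases $g$ fixes the arc.
\end{enumerate}
By \ref{T2}, stabilisers of tripods and of unstable arcs meet $L_0$ trivially. So Theorem \ref{thm:gui} applies to $L_v$ acting on $T$, with $G'=V$ if $v=v_0$ and $G'=1$ otherwise.

Mark $o$, a point of $T$ fixed by $G'$, and a point of $T$ fixed by each edge group of $\mathbb A$ at $v$. Let $\mathcal M$ consist of the translates of the marked points and the points lying in two members of the covering. After subdividing, we may assume that each simplicial member is a single edge which meets $\mathcal M$ exactly in its endpoints. Joining each point of $\mathcal M$ to the members containing it gives a simplicial tree, on which $L_v$ acts with finite quotient \cite[Section 1]{Gui}. Use it to refine $\mathbb A$ at $v$, attaching the edges of $\mathbb A$ at the marked points. We obtain a graph of groups $\mathbb B$ for $L$. Its base vertex is chosen to carry $V$ and not to be a member of the covering.

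Fix a member $Y$, with stabiliser $A$. Let $p_1,\dots,p_q$ represent the $A$-orbits in $\mathcal M\cap Y$, and let $P_i$ be the stabiliser of $p_i$ in $A$. These are the edge groups of $\mathbb B$ at $A$. We define a finite normal subgroup $E$ of $A$, contained in every $P_i$, and put $O=A/E$ and $O_i=P_i/E$. There are three cases.
\begin{enumerate}[label=(\alph*)]
\item $Y=[p_1,p_2]$ is an edge. By \ref{T3}, $A$ fixes $Y$. As $T$ is minimal, $L_v$ splits over $A$ relative to $G'$, so $A$ is infinite. By \ref{T1}, $A\cap L_0$ is central in $A$. Put $E=1$.
\item $Y$ is a line with dense orbits. By \ref{T3} and \ref{T1}, $A$ acts by translations and $A\cap L_0$ is central. By Schur's theorem $[A,A]$ is finite, so the torsion elements of $A$ form a finite normal subgroup $E$, and $O$ is abelian. We have $O=O'\times\BZ^r$, where $O'$ is the kernel of the action and $r\ge2$. Every $O_i$ equals $O'$.
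\item $Y$ is of Seifert type and is not a line. The kernel $E$ fixes a tripod, so is finite. The orbifold group $O$ has no element of order two, so the orbifold has no mirrors. As the foliation is arational, orbits in $Y$ are dense and arc stabilisers in $O$ are trivial. Each $O_i$ is trivial or is the group of a cone point or of a boundary component.
\end{enumerate}

\emph{Step 4. Automorphisms supported at $A$.}
Let $\cE(A)$ be the group of tuples $\epsilon=(\alpha;u_1,\dots,u_q)$, where $\alpha$ is an automorphism of $A$, $u_i\in A$, and $\alpha|_{P_i}=\ad(u_i)$. The product is
\[
(\alpha;u_i)(\alpha';u_i')=(\alpha\alpha';\alpha(u_i')u_i).
\]
Such a tuple defines an automorphism of $L=\pi_1(\mathbb B)$. It applies $\alpha$ to $A$, sends the $i$-th edge $e_i$ leaving $A$ to $u_ie_i$, and fixes the other edges and vertex groups. This automorphism fixes $V$ and acts by conjugation on the vertex groups of $\mathbb A$ other than $L_v$.

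Let $s\in S_v$. The segment $[o,so]$ meets finitely many translates of $Y$ in non-degenerate arcs. Reading the corresponding loop of $\mathbb B$ at $o$ gives $s=w_0h_1w_1\cdots h_lw_l$, with $h_j\in A$, such that the $j$-th of these arcs is a translate of $[p_{a_j},h_jp_{b_j}]$ for some indices $a_j,b_j$. The remaining parts of $[o,so]$ are translates of $[o,w_0p_{a_1}]$, of the $[p_{b_j},w_jp_{a_{j+1}}]$ and of $[p_{b_l},w_lo]$. Up to an overall conjugation, which we ignore, $\epsilon$ replaces each $h_j$ by $u_{a_j}^{-1}\alpha(h_j)u_{b_j}$. Put
\[
\delta(\epsilon)=\sum_{s\in S_v}\sum_j d\bigl(u_{a_j}p_{a_j},\,\alpha(h_j)u_{b_j}p_{b_j}\bigr).
\]
The triangle inequality gives
\begin{equation}\label{eq:short}
\sum_{s\in S_v}d(o,\epsilon(s)o)\le1-\delta(1)+\delta(\epsilon).
\end{equation}
Here $\delta(1)>0$, because the translates of the segments $[o,so]$ cover $T$.

\emph{Step 5. Twists preserve maximal closures.}
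Define $\cE(O)$ in the same way, using the subgroups $O_i$. The same formulae make it act on $\bar L=L/\ncl(E)$. Since $\rho$ kills torsion, the points of the $W_i$ are representations of $\bar L$. The group $\cE(O)$ acts on such representations by word maps, hence by Zariski homeomorphisms.

The group $A_0=A\cap L_0$ maps isomorphically onto a normal subgroup $O_0$ of finite index in $O$, and $A$ is the fibre product of $O$ and $A/A_0$ over $O/O_0$. Let $\cE_0\le\cE(O)$ consist of the tuples in which $\alpha$ induces the identity on $O/O_0$ and all $u_i$ lie in $O_0$. Such a tuple lifts to $\cE(A)$: let $\alpha$ act trivially on the factor $A/A_0$, and lift the $u_i$ to $A_0$.

Call $\tau\in\cE(O)$ a \emph{twist} if there is $z\in O$ with the following property. Writing $\tau^k=(\alpha_k;u_{1,k},\dots,u_{q,k})$ for $k\in\BZ$, each $u_{i,k}$ and each $\alpha_k(h)$, for $h\in O$, is given by a word in $z^k$, with coefficients in $O$, which does not depend on $k$.

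We claim that a twist preserves every $W_i$. Let $M=[L:L_0]$. Then $z^M\in O_0$, so $\tau^M\in\cE_0$. Let $\tilde\tau$ be the lift of $\tau^M$ and let $\tilde z\in A_0$ be the lift of $z^M$. Lift the coefficients of the words above so that they give the identity tuple at $k=0$. The lifted words, evaluated at $\tilde z^k$, give $\tilde\tau^k$, as one checks in each factor of the fibre product. So if $W_i=\overline\chi$, then $\chi(\mathbf t)\circ\tilde\tau^k$ is a parametric family in the variables $(\mathbf t,k)$, with values in $\Sigma$, which extends $\chi$. By maximality its closure is $W_i$.

Now $\rho\chi(\mathbf t)\circ\tau^k$ is a parametric family in the level $3$ subgroup of $\SL_d(\BZ)$, and we have shown that its values lie in $W_i$ when $M$ divides $k$. By Lemma \ref{lem:closure}(1), all its values lie in $W_i$. Taking $k=\pm1$ proves the claim.

\emph{Step 6. Shortening.}
In case (a), take $1\ne z\in A_0$. Then $\tau=(\id;1,z)$ is a twist. By \ref{T2}, the axes of the $\phi_n(z)$ converge to a line containing $Y$, and their translation lengths are positive and $o(\lambda_n)$. So there are integers $k_n$ such that $u=(\phi_n(z)^{k_n})\in V^*$ acts on $\mathcal T$ and takes $p_2$ to $p_1$. The estimate \eqref{eq:short} applies to the homomorphism $(\phi_n\tau^{k_n}):L_v\to V^*$, with $\alpha=\id$, $u_1=1$ and $u_2=u$. As $A$ fixes $p_1$, the last term of \eqref{eq:short} vanishes. Thus $\|\phi_n\tau^{k_n}\|_v<\lambda_n$ for almost all $n$, as required.

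In cases (b) and (c), call a sequence $(\alpha_k;u_{i,k})$ in $\cE(O)$ \emph{shrinking} if there are points $y_k\in Y$ such that
\[
d(y_k,\alpha_k(h)y_k)\to0\ \text{ for all }h\in O,\qquad d(y_k,u_{i,k}p_i)\to0\ \text{ for all }i.
\]
Along such a sequence $\delta$ tends to $0$. The sequence remains shrinking when it is multiplied on the right by a fixed element of $\cE(O)$.

Let $\cE_1\le\cE(O)$ be generated by the following twists.
\begin{itemize}
\item The tuples $(\id;1,\dots,z,\dots,1)$, where $z$ is in position $i$ and centralises $O_i$.
\item In case (b), the tuples $(\alpha;1,\dots,1)$, where $\alpha$ fixes $O'$ and is an elementary transvection of $\BZ^r$.
\item In case (c), the tuples $(\ad z;z,\dots,z)$, and the tuples given by Dehn twists about two-sided simple closed curves. Such a Dehn twist is either inner or comes from a splitting of $O$ over a cyclic group $\la z\ra$ in which all $O_i$ are elliptic. So it does define a twist in the sense of Step 5.
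\end{itemize}
We show that $\cE_1$ contains a shrinking sequence.

In case (b), the translation lengths of a basis of $\BZ^r$ are rationally independent. Euclid's algorithm makes the first two arbitrarily small, and then the others can be reduced modulo the first. This gives $\alpha_k$. Since orbits are dense, twists of the first kind allow us to bring each $u_{i,k}p_i$ arbitrarily close to a fixed point $y$.

In case (c) we argue as in \cite[Section 5]{RS}. Choose transversals $I_k$ to the foliation whose measures tend to $0$. Treat cone points and the endpoints of $I_k$ as singular points, and follow the singular leaves until they meet $I_k$. Since regular leaves are dense, this cuts the orbifold into a bounded number of rectangles. We get a cell decomposition with a bounded number of cells, whose $1$-skeleton has the same total measure as $I_k$. After passing to a subsequence, there are homeomorphisms of the orbifold carrying the first decomposition to the $k$-th. Each $h\in O$ is represented by a fixed edge loop of the first decomposition, with arbitrarily small detours around cone points. So the induced automorphisms $\alpha_k$ satisfy $d(y_k,\alpha_k(h)y_k)\to0$, where $y_k$ corresponds to the image of the base point.

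Dehn twists generate a subgroup of finite index in the mapping class group of a compact surface with marked points. For closed surfaces this is due to Dehn and Lickorish, see \cite{Lic,Kor}. The general case follows from the Birman exact sequence, as two-sided simple loops generate a subgroup of index at most two in the fundamental group. Passing to a subsequence in one right coset and multiplying on the right, we may assume that $\alpha_k$ is the first entry of a tuple $(\alpha_k;u_{i,k})\in\cE_1$. If $O_i$ contains some $h\ne1$, then $u_{i,k}p_i$ is the only fixed point of $\alpha_k(h)$. Its distance from $y_k$ is then $\frac12d(y_k,\alpha_k(h)y_k)$, which tends to $0$. If $O_i=1$, then twists of the first kind change $u_{i,k}$ arbitrarily, and we use density of orbits.

Finally, $\cE_0\cap\cE_1$ has finite index in $\cE_1$. To see this, let $\cE_1$ act on pairs $(f,(c_i))$, where $f:O\to O/O_0$ is a homomorphism and $c_i\in O/O_0$, by $(f,(c_i))\mapsto(f\alpha,(f(u_i)c_i))$. Orbits are finite, because $\BZ^r$ in case (b) and $O$ in case (c) are finitely generated. The subgroup $\cE_0\cap\cE_1$ is the stabiliser of the pair given by the quotient map and $c_i=1$.

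Passing to a coset once more, we obtain a shrinking sequence in $\cE_0\cap\cE_1$. Let $\epsilon\in\cE(A)$ be the lift of one of its terms, with $\delta(\epsilon)<\delta(1)$. By Step 5, $\epsilon$ preserves every $W_i$. By \eqref{eq:short}, $\|\phi_n\epsilon\|_v<\lambda_n$ for almost all $n$. This is the contradiction announced in Step 2.
\end{proof}

\section{Parametric solutions over special groups}\label{sec:lift}

A \emph{basic relator} is a conjugate in $F$ of a commutator $[a,b]$, where $a\in F(Y)$ and $b\in F(\lk Y)$ for some $Y\subseteq X$. The following lemma is essentially due to Diekert and Muscholl \cite{DM}. We give a proof of the form that we need.

\begin{lem}\label{lem:dm}
There are a constant $D$ and a map $\nu:\GG\to F$, assigning to each element a reduced word which represents it, such that $\nu(g^{-1})=\nu(g)^{-1}$ and $\nu(gh)^{-1}\nu(g)\nu(h)$ is a product of at most $D$ basic relators, for all $g,h\in\GG$.
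\end{lem}
\begin{proof}
We use induction on $|X|$. Fix $x\in X$ and suppose that $\nu$ is defined on $\GG(X\setminus\{x\})$. The letters of a reduced word for $g$ are partially ordered, with $y<y'$ if $y$ precedes $y'$ in every reduced word for $g$. This order is generated by the pairs of \emph{dependent} letters, meaning occurrences of equal or non-adjacent generators. Its linear extensions are the reduced words for $g$.

Let $x_1<\dots<x_k$ be the occurrences of $x^{\pm1}$. They separate \emph{gaps} numbered $0,\dots,k$. For any letter $y$, let $s(y)$ be the number of $x_i$ with $x_i\le y$, and let $t(y)$ be $k$ minus the number of $x_i$ with $y\le x_i$. A letter $y$ other than the $x_i$ may occupy any gap from $s(y)$ to $t(y)$. Put it in gap $(s(y)+t(y))/2$ if this is an integer. If this number is $j-\frac12$, put $y$ in gap $j$ when $x_j=x$ and in gap $j-1$ when $x_j=x^{-1}$. This rule respects the partial order and is compatible with inversion. It gives a reduced factorisation $g=g_0x_1g_1\cdots x_kg_k$, and we define
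\[
\nu(g)=\nu(g_0)x_1\nu(g_1)\cdots x_k\nu(g_k).
\]

Any two elements can be written as reduced products $g'c$ and $c^{-1}g''$ with $g'g''$ reduced. So it suffices to compare $\nu(g)$ with $\nu(g')\nu(g'')$ when $g=g'g''$ is reduced. Suppose that $g'$ contains exactly $x_1,\dots,x_l$. Call a letter $y$ \emph{exceptional} if $s(y)\le l\le t(y)$. Any other letter distinct from the $x_i$ lies below $x_l$ or above $x_{l+1}$, so it occupies the same gap in both words. The gap of an exceptional letter in $\nu(g')\nu(g'')$ is determined by the pair $(s(y),l)$ or $(l,t(y))$.

We claim that $s$ takes at most $|X|+1$ values on exceptional letters. Let $\Delta$ be the set of letters $\le x_l$, and let $\Delta_0$ consist of the last occurrence in $\Delta$ of each generator. Let $y$ be exceptional, so that $y\notin\Delta$, and suppose that $s(y)=i>0$. A chain of dependent letters from $x_i$ to $y$ has a step $a<b$ with $a\in\Delta$ and $b\notin\Delta$. Let $a'\in\Delta_0$ be an occurrence of the same generator as $a$. It is comparable with $b$, so $x_i\le a\le a'<b\le y$. Hence $s(y)=s(a')$, proving the claim. By symmetry the same bound holds for $t$.

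The two words therefore agree outside a bounded number of gaps. So they are concatenations of the same bounded number of subwords, interspersed with a bounded number of words $\nu(a_i)$ in one case and $\nu(b_j)$ in the other, where $a_i,b_j\in\GG(X\setminus\{x\})$. Let $c_{ij}$ be the product of the letters common to $a_i$ and $b_j$. Then $a_i=\prod_jc_{ij}$ and $b_j=\prod_ic_{ij}$. By induction, a bounded number of basic relators replaces each $\nu(a_i)$ and $\nu(b_j)$ by the corresponding product of the $\nu(c_{ij})$.

We now have two reduced words for $g$ which are products of the same boundedly many factors. If two factors occur in opposite orders, then every letter of one is incomparable with every letter of the other, so their commutator is a basic relator. Reordering the factors thus costs a bounded number of basic relators.
\end{proof}

\begin{lem}\label{lem:encode}
Let $U_1,\dots,U_r$ be finitely generated subgroups of $F$. There are a finitely generated virtually free group $V\ge F$ with no element of order two, a retraction $\eta:V\to F$, and elements $\theta_1,\dots,\theta_r\in V$ such that $U_j\le C_V(\theta_j)$ and $\eta(C_V(\theta_j))=U_j$.
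\end{lem}
\begin{proof}
Let $\Theta$ be the disjoint union of the folded Stallings graphs of the $U_j$. Let $Q$ be the elementary abelian $3$-group with a basis element $\theta_y$ for each vertex $y$ of $\Theta$. Put
\[
V=\la Q,X\mid x^{-1}\theta_yx=\theta_{y'}\ \text{ for each edge from $y$ to $y'$ labelled $x$}\ra .
\]
As $\Theta$ is folded, $V$ is a multiple HNN extension of $Q$. So it is virtually free and its finite subgroups are $3$-groups. Let $\eta$ kill $Q$, and let $\theta_j$ correspond to the base vertex of the $j$-th graph. Clearly $U_j$ centralises $\theta_j$.

Conversely, suppose that $g=q_0x_1q_1\cdots x_kq_k$ is reduced, with $q_i\in Q$ and $x_i\in X^{\pm1}$, and that $g^{-1}\theta_yg\in Q$. Since $Q$ is abelian, Britton's lemma shows successively that $x_1\cdots x_k$ labels a path starting at $y$, and that $g^{-1}\theta_yg=\theta_{y'}$ for its endpoint $y'$. So if $g$ centralises $\theta_j$, then $\eta(g)\in U_j$.
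\end{proof}

\begin{prop}\label{prop:param}
Let $H\le\GG$ be compact special and let $\rho$ be a representation of $\GG$ of level $3$. Every algebraic set $\Sigma\subseteq H^m$ over $H$ is parametrisable as a subset of $\GG^m$.
\end{prop}
\begin{proof}
Let $\Sigma$ be defined by finitely many equations $w=1$, and let $\tilde w$ be obtained from $w$ by applying $\nu$ to the coefficients. Take $U$ as in Lemma \ref{lem:special}(1). If $\mathbf h\in\Sigma$, then $\boldsymbol\xi=\nu(\mathbf h)$ lies in $U^m$. By Lemma \ref{lem:dm}, each $\tilde w(\boldsymbol\xi)$ is a product of a bounded number of basic relators. So $\boldsymbol\xi$ extends to a solution of one of finitely many systems over $F$ of the form
\[
\tilde w(\boldsymbol\xi)=\prod_lc_{w,l}[a_{w,l},b_{w,l}]c_{w,l}^{-1},\qquad \xi_i\in U,\quad a_{w,l}\in F(Y_{w,l}),\quad b_{w,l}\in F(\lk Y_{w,l}),
\]
with unknowns $\xi_i,a_{w,l},b_{w,l},c_{w,l}$. Conversely, any solution of such a system has $\pi(\boldsymbol\xi)\in\Sigma$.

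Apply Lemma \ref{lem:encode} to $U$ and all the subgroups $F(Y)$. Replace each membership constraint by the equation saying that the unknown commutes with the corresponding $\theta_j$. This gives finitely many algebraic sets over $V$. They contain the solutions above, and $\eta$ maps them onto those solutions. By Theorem \ref{thm:vfree}, they are parametrisable with respect to $\rho\pi\eta$. Projecting the resulting families to the coordinates $\boldsymbol\xi$ and applying $\pi\eta$ gives the required families in $\Sigma$.
\end{proof}

\section{Characterisation of limit groups}\label{sec:char}

\begin{thm}\label{thm:special}
Let $H$ be a compact special group. A finitely generated group $L$ is a limit group over $H$ if and only if it embeds in a finite block ICE of $H$. If $H\le L$ and $L$ is discriminated by retractions onto $H$, then the embedding may be chosen to be the identity on $H$.
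\end{thm}
\begin{proof}
A block ICE of $H$ is discriminated by $H$, which gives one implication. For the other, let $\Sigma\subseteq H^m$ be the algebraic set of homomorphisms $L\to H$, or of retractions in the case with coefficients.

The group $\GG$ has a faithful representation $\rho$ of level $3$. Indeed, it embeds in some $\mathrm{GL}_d(\BZ)$ \cite{HsW}, and we may precompose with the injective endomorphism raising each generator to the power $|\mathrm{GL}_d(\BZ/3)|$. Let $\chi_1,\dots,\chi_r$ be the families in $\Sigma$ given by Proposition \ref{prop:param}.

Suppose that, for each $i$, some $1\ne g_i\in L$ is killed by all the homomorphisms $\chi_i(\mathbf n)$. This is a Zariski closed condition and $\rho$ is faithful. So every element of $\Sigma$ kills some $g_i$, contrary to hypothesis. Hence there is a family $\chi=\chi_i$ whose members do not all kill any one non-trivial element of $L$.

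Apply Lemma \ref{lem:power} over $\GG$, with $M=1$, successively to the words $z_1,\dots,z_k$ defining $\chi$. We obtain a finite block ICE $G$ of $\GG$ and $\mathbf N\in(\BZ^*)^k$ such that $\chi(\mathbf N)\in G^m$. Moreover, for each $\mathbf n\in\BZ^k$, some homomorphism $G\to\GG^*$ fixing $\GG$ takes $\chi(\mathbf N)$ to $\chi(\mathbf n)$. As $\chi$ has values in $\Sigma$, the point $\chi(\mathbf N)$ defines a homomorphism $L\to G\cap H^*$. Every $\chi(\mathbf n)$ factors through it, so it is injective. If $H=\GG$, this completes the proof.

In general, let $\varrho:\GG_0\to H$ be a retraction from a subgroup of finite index, as in Lemma \ref{lem:special}(3). Extend it coordinatewise to $\varrho:\GG_0^*\to H^*$. Let $\GG=G_0<\dots<G_l=G$ be the chain defining $G$, and put $G_i'=G_i\cap\GG_0^*$. We construct finite block ICEs $B_i$ of $H$ and homomorphisms
\[
f_i:G_i'\to B_i,\qquad\psi_i:B_i\to H^*,\qquad\text{with }\psi_if_i=\varrho|_{G_i'}\text{ and }f_i|_H=\id .
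\]
Since $\varrho$ is the identity on $G\cap H^*$, the map $f_l$ will be injective on the copy of $L$, as required.

Start with $B_0=H$ and $f_0=\varrho$. Write $G_{i+1}=G_i\ast_C(C\times\la s\ra)$, where $s=u^N$. The normal closure of $s$ is free on the conjugates $csc^{-1}$, for $c\in G_i/C$. It lies in $\GG_0^*$, because $N$ is divisible by every positive integer. So $G_{i+1}'$ is the semidirect product of this free group with $G_i'$. Therefore $G_{i+1}'$ is obtained from $G_i'$ by adjoining finitely many generators $s_j=w_j^N$, where the $w_j$ are conjugates of $u$ in $G_i$, subject only to the relations $[s_j,C_{G_i'}(w_j)]=1$.

Choose $e\ge1$ with all $w_j^e\in G_i'$, and apply Lemma \ref{lem:power} over $H$ successively to the elements $z_j=f_i(w_j^e)$. This gives $B_{i+1}$, elements $z_j^{N_j}\in B_{i+1}$, and an extension $\psi_{i+1}$ of $\psi_i$ with
\[
\psi_{i+1}(z_j^{N_j})=\psi_i(z_j)^{N/e}=\varrho(s_j).
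\]
Setting $f_{i+1}(s_j)=z_j^{N_j}$ respects the relations and completes the construction.
\end{proof}

\begin{thm}\label{thm:raag}
Let $\GG$ be any RAAG. A finitely generated group $L$ is a limit group over $\GG$ if and only if it embeds in $\GG^{\BZ[t]}$. If $\GG\le L$ and $L$ is discriminated by retractions onto $\GG$, then the embedding may be chosen to be the identity on $\GG$.
\end{thm}
\begin{proof}
Combine Theorems \ref{thm:completion} and \ref{thm:special}.
\end{proof}

\section{Limit groups over special groups are virtually special}\label{sec:vspecial}

We use two results on cube complexes. First, the centraliser of an element in the fundamental group of a compact special cube complex acts cocompactly on a convex subcomplex of the universal cover, see \cite{Fio}. Second, if $Z\to\mathcal X$ is a local isometry of compact virtually special cube complexes, then $\mathcal X$ has a finite special cover in which every elevation of $Z$ is embedded and inter-osculates with no hyperplane \cite[Corollary 4.8]{She}. The gluing argument below is a special case of one in \cite{Li}.

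\begin{prop}\label{prop:cube}
A finite block ICE of a compact special group is the fundamental group of a compact virtually special cube complex.
\end{prop}
\begin{proof}
Assume inductively that $B=\pi_1(\mathcal X)$, with $\mathcal X$ compact and virtually special, and let $C=C_B(u)$. By \ref{B1}, $C$ is also the centraliser of any non-trivial power of $u$. So it contains, with finite index, a centraliser in the fundamental group of a finite special cover of $\mathcal X$. Passing to the convex hull of a bounded neighbourhood, we see that $C$ acts cocompactly on a convex subcomplex. Thus $C$ is represented by a local isometry $f:Z\to\mathcal X$ with $Z$ compact. Attach $Z\times[0,1]$ to $\mathcal X$ by $f$ at both ends. The result $\mathcal X'$ is compact and non-positively curved, has fundamental group $B\ast_C(C\times\BZ)$, and retracts onto $\mathcal X$.

Take a finite special cover $\widehat{\mathcal X}$ as above and pull it back by the retraction. This gives a finite cover of $\mathcal X'$, obtained from $\widehat{\mathcal X}$ by attaching $\widehat Z\times S^1$ along each elevation $\widehat Z$. The old hyperplanes have the same dual edges and the same crossings with one another as before. There is one new hyperplane for each $\widehat Z$. It is embedded and two-sided, and it does not directly self-osculate because $\widehat Z$ is embedded. It crosses only those old hyperplanes which cross $\widehat Z$, and by the choice of cover it does not osculate with them. So this cover is special.
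\end{proof}

\begin{cor}\label{cor:vspecial}
Every limit group $L$ over a virtually special group is virtually special. In particular $L$ is linear over $\BZ$ and its cyclic subgroups are separable.
\end{cor}
\begin{proof}
Let $L$ be a limit group over $\Lambda$, and let $\Lambda_0\le\Lambda$ be a subgroup of finite index which embeds in a RAAG $\GG$. Embed $L$ in $\Lambda^*$. Then $L\cap\Lambda_0^*$ has finite index in $L$ and is a finitely generated subgroup of $\GG^*$, so it is a limit group over $\GG$. By Theorem \ref{thm:special} and Proposition \ref{prop:cube}, it is virtually special, and hence so is $L$. Linearity over $\BZ$ passes from RAAGs to their subgroups and to finite extensions. Cyclic subgroups of $\mathrm{GL}_d(\BZ)$ are separable \cite[Chapter 4]{Seg}.
\end{proof}

One cannot conclude that $L$ is virtually \emph{compact} special, even over a coherent RAAG.

\begin{expl}\label{ex:tubular}
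Take a triangle with vertices $a,b,c$. Add a vertex $x$ adjacent to $a$ and $b$, a vertex $y$ adjacent to $b$ and $c$, and a vertex $z$ adjacent to $a$ and $c$. The graph is chordal, so its RAAG $\GG$ is coherent. Put $p=ab^{-1}$ and $q=bc^{-1}$. By Britton's lemma, the subgroup generated by $p,q,x,y,z$ is
\[
L=\la p,q,x,y,z\mid[p,q],\,[x,p],\,[y,q],\,[z,pq]\ra .
\]
As a finitely generated subgroup of $\GG$, it is a limit group over $\GG$. It is also a tubular group with three parallelism classes of edge groups, which is a known obstruction to cocompact cubulation \cite{Wis,WY}.

Here is a direct proof that $L$ is not virtually compact special. Suppose that a subgroup $L'$ of finite index is compact special in some RAAG, and choose $e\ge1$ such that $L'$ contains all $e$-th powers. The elements of $L$ commuting with $p^e$, $q^e$ and $x^e$ are the powers of $p$. By Lemma \ref{lem:special}(2) and \ref{B2}, each block of $p^e$ has a non-trivial power which lies in $L'$ and commutes with these three elements. So $p^e$ is a block. Similarly, $q^e$ and $(pq)^e$ are blocks. But $p^e$ and $q^e$ commute and are not parallel, so $(pq)^e$ has two blocks, a contradiction.

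Munro and Petyt \cite[Theorem E]{MP} proved that a tubular group with a coarse median is virtually compact special. Hierarchically hyperbolic groups have coarse medians \cite{BHS}, so $L$ is not hierarchically hyperbolic either.
\end{expl}

\end{document}
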